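\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref}

\title[A short proof of two-term asymptotics]{A short proof of the two-term spectral asymptotics for the Dirichlet pseudo-relativistic kinetic energy operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\subjclass[2020]{35P20, 47G30}
\keywords{Spectral asymptotics, Riesz means, domain monotonicity, pseudo-relativistic operators}

\begin{abstract}
We give a short proof of Gottwald's two-term expansion for the sum of the negative eigenvalues of $\sqrt{-h^2\Delta+\mu^2}-\mu-1$ with Dirichlet condition on a bounded $C^1$ or $C^{1,\gamma}$ domain, uniformly in $\mu>0$. The proof rests on one inequality: up to a small error, the local energy density is monotone under local inclusion of domains. This inequality replaces the multiscale localization of the operator, the straightening of the boundary, and the uniform estimates on half-line eigenfunctions. It also gives a slightly better dependence of the remainder on $\mu$.
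\end{abstract}

\maketitle

\section{Introduction and main results}

Let $d\geq2$. For an open set $U\subset\R^d$, write $H_0^{1/2}(U)$ for the closure of $C_c^\infty(U)$ in $H^{1/2}(\R^d)$. Given $h,\mu>0$, the quadratic form
\[
\int_{\R^d}\big(\sqrt{h^2|\xi|^2+\mu^2}-\mu-1\big)\,|\hat f(\xi)|^2\,d\xi\,,\qquad f\in H_0^{1/2}(U),
\]
where $\hat f$ is the unitary Fourier transform, defines a self-adjoint operator
\[
H^U_{\mu,h}=\big(\sqrt{-h^2\Delta+\mu^2}-\mu-1\big)_D
\]
in $L^2(U)$. Put $s_-=\max\{-s,0\}$. For bounded $\Omega$, the trace $\tr(H^\Omega_{\mu,h})_-$ is the Riesz mean $\sum_n(h\lambda_n-1)_-$ of the Dirichlet eigenvalues $\lambda_n$ of the kinetic energy $\sqrt{-\Delta+m^2}-m$ with mass $m=\mu/h$.

For the Laplacian, the volume term in the eigenvalue asymptotics goes back to Weyl \cite{Weyl}. The surface term in the counting function was obtained by Ivrii \cite{Ivrii} and Melrose \cite{Melrose}, for smooth boundaries and under geometric hypotheses. Averaged quantities need much less regularity. Brown \cite{Brown} treated the heat trace on Lipschitz domains, and Riesz means were treated by Frank and Geisinger \cite{FG11,FG12} on $C^{1,\gamma}$ and $C^1$ domains and by Frank and Larson \cite{FL20,FL24} on Lipschitz domains.

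For non-local operators, the leading term is due to Blumenthal and Getoor \cite{BG}, and two-term heat trace expansions are found in \cite{BKS,BMN,PS}. Frank and Geisinger \cite{FG16} found the second term of the Riesz mean for the fractional Laplacian, and Gottwald \cite{Gottwald} extended their method to positive mass. The subject of this paper is the main theorem of \cite{Gottwald}.

To state it, let $F_{\omega,\lambda}$, $\lambda>0$, be Kwa\'snicki's generalized eigenfunctions \cite{Kw} of the Dirichlet operator $(-d^2/dt^2+1+\omega^2)^{1/2}-(1+\omega^2)^{1/2}$ on the half-line (see Lemma \ref{lem:Kw}). With $a(\xi)=\sqrt{|\xi|^2+\mu^2}-\mu-1$ and $\xi=(\xi',\xi_d)$, set
\begin{gather*}
\Lambda^{(1)}_\mu=\frac1{(2\pi)^d}\int_{\R^d}a(\xi)_-\,d\xi\,,\qquad
\Lambda^{(2)}_\mu=\int_0^\infty\mathcal K_\mu(t)\,dt\,,\\
\mathcal K_\mu(t)=\frac1{(2\pi)^d}\int_{\R^d}a(\xi)_-\Big(1-2F_{\mu/|\xi'|,\,|\xi_d|/|\xi'|}(|\xi'|t)^2\Big)\,d\xi\,.
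\end{gather*}

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^d$, $d\ge2$, be bounded and open with $C^1$ boundary. For all $h,\mu>0$, the integral defining $\Lambda_\mu^{(2)}$ converges absolutely, and
\[
\tr\big(H^\Omega_{\mu,h}\big)_-=\Lambda^{(1)}_\mu|\Omega|\,h^{-d}-\Lambda^{(2)}_\mu|\partial\Omega|\,h^{-d+1}+R_\mu(h)\,,
\]
where
\begin{equation}\label{eq:C1}
\sup_{\mu>0}\,(1+\mu)^{-(d-1)/2}\,|R_\mu(h)|=o(h^{-d+1})\qquad\text{as }h\to0^+.
\end{equation}
If $\partial\Omega\in C^{1,\gamma}$ with $0<\gamma\le1$, and $0<\varepsilon<\gamma/(\gamma+2)$, then
\begin{equation}\label{eq:C1gamma}
|R_\mu(h)|\le C_\varepsilon(\Omega)\,(1+\mu)^{(d-1-\varepsilon)/2}\,h^{-d+1+\varepsilon}\qquad\text{for all }h,\mu>0.
\end{equation}
\end{thm}

This contains \cite[Theorem 1.1]{Gottwald}, where both remainder estimates are stated with the larger factor $(1+\mu)^{d/2}$.

The proofs in \cite{FG16,Gottwald} localize the operator with a multiscale partition of unity \cite{SS} and a refined Lieb--Yau error estimate \cite{LY}. They then straighten the boundary, evaluate a trial state built from the $F_{\omega,\lambda}$, and bound the moments of $\mathcal K_\mu$ through a detailed study of these functions. We work instead with the diagonal of the kernel of $(H^U_{\mu,h})_-$. The trace is the integral of this density, so it can be split into pieces at no cost. Proposition \ref{prop:loc} compares the densities of two \emph{arbitrary} open sets, one locally contained in the other. We use it three times: to compare $\Omega$ with $\R^d$ (Section \ref{sec:bulk}), a half-space with $\R^d$ (Section \ref{sec:half}), and $\Omega$ with two parallel half-spaces (Section \ref{sec:bdry}). The eigenfunctions $F_{\omega,\lambda}$ serve only to identify the constant (Appendix \ref{app}).

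Several of the ingredients are familiar. The localization identity \eqref{eq:IMS} is from \cite{LY}. Cut-off spectral projections are used as trial states in \cite{FG11,FG16,Gottwald} for the whole space and the half-space, where they are explicit; compare also the averaged variational principle in \cite{HPS}. Comparison with model domains in place of a change of variables appears in \cite{Brown,BKS,FL20}, and the reduction to the half-line follows \cite{FG16}. The new observation is that the trial state need not be explicit, because a heat kernel bound controls the error for every open set.

We quote two results: the description of Dirichlet conditions by killing a Markov process \cite{FOT}, and Kwa\'snicki's eigenfunction expansion \cite{Kw,KMR}, which is needed to state the theorem. No result of \cite{FG16,Gottwald} is used.

\section{Localization}\label{sec:loc}

We first choose units in which the classically allowed momenta fill the unit ball. Let
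\[
k=\sqrt{1+2\mu}\,,\qquad L=k/h\,,\qquad \Psi(\xi)=\sqrt{k^2|\xi|^2+\mu^2}-\mu\,.
\]
The function $\Psi$ is convex, vanishes at $0$ and equals $1$ on the unit sphere. Hence
\begin{equation}\label{eq:Psi}
\Psi(\xi)\le1\quad\text{for }|\xi|\le1,\qquad \Psi(\xi)\geq|\xi|\quad\text{for }|\xi|\geq1.
\end{equation}
Let $T_U=H^U_{\mu,k}+1$ be the operator of the form $q(f)=\int\Psi|\hat f|^2$ on $H^{1/2}_0(U)$, and let $T=T_{\R^d}$. By dilation, $H^\Omega_{\mu,h}$ is unitarily equivalent to $T_{L\Omega}-1$.

Constants $C$, and those implied by $O(\cdot)$, depend only on $d$ and $\Omega$. In particular, they do not depend on $\mu$ or $h$. Functions and bounded operators on $U$ are extended by zero to $\R^d$. Since $T_U$ commutes with complex conjugation, we may work with real-valued functions.

Let $P_U$ be the spectral projection of $T_U$ for $[0,1)$, and let $(f_n)$ be an orthonormal basis of $\ran P_U$. Put $E_U=(T_U-1)_-$, so that $0\le E_U\le P_U$. The \emph{energy density} $e_U=\sum_n(E_U^{1/2}f_n)^2$ vanishes outside $U$ and is characterized by
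\[
\tr\,\phi E_U\phi=\int\phi^2e_U\qquad\text{for all bounded }\phi.
\]
For $U=\R^d$ it is the constant $e_0=k^{-d}\Lambda^{(1)}_\mu$.

\begin{prop}[\textbf{Local monotonicity}]\label{prop:loc}
Let $l\geq2$, and let $\phi:\R^d\to[0,1]$ have compact support $S$ and Lipschitz constant at most $4/l$. If $U,V\subset\R^d$ are open and $U\cap S\subset V$, then
\[
\int\phi^2e_U\ \le\ \int\phi^2e_V+C\,|S|\,l^{-2}\ln l\,.
\]
\end{prop}

The proof uses two standard kernel bounds. We check that they are uniform in $\mu$.

\begin{lem}\label{lem:nu}
There is an even function $\nu\geq0$ such that
\[
q(f)=\frac12\iint\big(f(x)-f(y)\big)^2\,\nu(x-y)\,dx\,dy\qquad\text{for }f\in H^{1/2}(\R^d).
\]
It satisfies $\int\min\{1,|z|^2\}\,\nu(z)\,dz\le C$, and $\nu(z)\le C|z|^{-d-1}$ for $|z|\geq1$.
\end{lem}

\begin{proof}
From $\sqrt s=(4\pi)^{-1/2}\int_0^\infty(1-e^{-ts})\,t^{-3/2}dt$ and the Fourier transform of the Gaussian, we get $\Psi(\xi)=\int(1-\cos(\xi\cdot z))\,\nu(z)\,dz$ with
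\[
\nu(z)=\int_0^\infty(4\pi t)^{-(d+1)/2}\,e^{-|z|^2/4t}\;k\,e^{-t\mu^2/k^2}\,\frac{dt}t\,.
\]
Plancherel's theorem gives the formula for $q$. The average of $1-\cos(\xi\cdot z)$ over $|\xi|\le1$ is at least $C^{-1}\min\{1,|z|^2\}$, so the first bound follows from \eqref{eq:Psi}. If $\mu\le1$, then $k\le3$. If $\mu\geq1$, then $\mu/k\geq k/3$. In both cases $ke^{-t\mu^2/k^2}\le3(1+t^{-1/2})$, and therefore $\nu(z)\le C(|z|^{-d-1}+|z|^{-d-2})$.
\end{proof}

\begin{lem}\label{lem:density}
For every open $U$ we have $0\le e_U\le\sum_nf_n^2\le C$ almost everywhere.
\end{lem}

\begin{proof}
The form $q$ is the Dirichlet form of a symmetric L\'evy process, and $e^{-tT_U}$ is the transition semigroup of this process killed on leaving $U$ \cite[Section 4.4]{FOT}. Thus $|e^{-T_U}u|\le e^{-T}|u|$. Taking $u=e^{T_U}f$ with $f\in\ran P_U$, we find by \eqref{eq:Psi}
\[
\|f\|_\infty\le(2\pi)^{-d/2}\,\|e^{-\Psi}\|_2\,\|e^{T_U}f\|_2\le C\|f\|_2\,.
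\]
Applied to all finite rational linear combinations of the $f_n$, this gives $\sum_nf_n^2\le C$ almost everywhere. Finally, $E_U\le P_U$ implies $e_U\le\sum_nf_n^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loc}]
Multiplication by $\phi$ is bounded on $H^{1/2}(\R^d)$, and it maps $C_c^\infty(U)$ to Lipschitz functions with compact support in $U\cap V$. Hence $\phi f_n$ and $\phi^2f_n$ belong to $H_0^{1/2}(U\cap V)$. Expanding the squares in Lemma \ref{lem:nu} gives
\begin{equation}\label{eq:IMS}
q(\phi f_n)=q(f_n,\phi^2f_n)+\rho_n\,,
\end{equation}
where
\[
\rho_n=\frac12\iint\big(\phi(x)-\phi(y)\big)^2\,\nu(x-y)\,f_n(x)f_n(y)\,dx\,dy\,.
\]
Since $(1-T_U)f_n=E_Uf_n$, and $1-T_V\le E_V$ in the sense of forms, we obtain
\[
\langle\phi E_Uf_n,\phi f_n\rangle=\|\phi f_n\|_2^2-q(\phi f_n)+\rho_n\le\langle f_n,\phi E_V\phi f_n\rangle+\rho_n\,.
\]
Now sum over $n$. By Lemma \ref{lem:density}, $\phi E_U$ and $\phi P_U$ are Hilbert--Schmidt operators, so the left side sums to $\tr\,\phi E_UP_U\phi=\int\phi^2e_U$. The first terms on the right sum to at most $\tr\,\phi E_V\phi=\int\phi^2e_V$.

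It remains to bound $\sum_n\rho_n$. Let $P(x,y)=\sum_nf_n(x)f_n(y)$. By Lemma \ref{lem:density}, almost everywhere,
\[
\sum_n|f_n(x)f_n(y)|\le C\,,\qquad\int P(x,y)^2\,dy=\sum_nf_n(x)^2\le C\,.
\]
The first bound and $q(\phi)<\infty$ allow us to sum under the integral. The integrand of $\rho_n$ is symmetric and vanishes unless $x$ or $y$ lies in $S$, so
\[
\Big|\sum_n\rho_n\Big|\le C\int_S\int_{\R^d}\min\{1,|z|/l\}^2\,\nu(z)\,|P(x,x+z)|\,dz\,dx\,.
\]
By Lemma \ref{lem:nu} and $|P|\le C$, the region $|z|\le1$ contributes at most $Cl^{-2}$ to the inner integral. By Lemma \ref{lem:nu} and the Cauchy--Schwarz inequality, the region $|z|>1$ contributes at most
\[
C\Big(\int_1^\infty\min\{1,t/l\}^4\,t^{-d-3}\,dt\Big)^{1/2}\le C\,l^{-2}\ln l\,,
\]
because $d+3\geq5$.
\end{proof}

\section{The bulk}\label{sec:bulk}

From now on, $D=L\Omega$ and $\delta(x)=\dist(x,\R^d\setminus D)$. We have
\begin{equation}\label{eq:layer}
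\big|\{x\in D:\delta(x)\le r\}\big|\le CL^{d-1}r\qquad\text{for all }r>0.
\end{equation}
Indeed, by scaling we may take $L=1$. For $r\le1$, the boundary is covered by $Cr^{1-d}$ balls of radius $r$, and for $r>1$ we use $|\Omega|<\infty$.

Let $g$ be the even function equal to $1$ on $[0,1]$, to $\cos(\frac\pi2(t-1))$ on $[1,2]$, and to $0$ on $[2,\infty)$. Let $\chi(t)$ equal $\sin(\frac\pi2(t-1))$ on $[1,2]$, $g(t/2)$ on $[2,4]$, and $0$ elsewhere. Both functions have Lipschitz constant $\pi/2$. For $t\ge0$ we have $\chi(t)^2=g(t/2)^2-g(t)^2$, and hence
\begin{equation}\label{eq:dyadic}
1-g(t/l)^2=\sum_{j=0}^\infty\chi\big(t/(2^jl)\big)^2\,.
\end{equation}

\begin{prop}[\textbf{Error in the bulk}]\label{prop:bulk}
For all $l\geq2$,
\[
\Big|\int_D\big(1-g(\delta/l)^2\big)\,(e_D-e_0)\Big|\le CL^{d-1}\,l^{-1}\ln l\,.
\]
\end{prop}

\begin{proof}
For $r\geq2$, the function $\chi(\delta/r)$ is supported in the compact subset $\{r\le\delta\le4r\}$ of $D$. So Proposition \ref{prop:loc} applies both to $(U,V)=(D,\R^d)$ and to $(U,V)=(\R^d,D)$. Together with \eqref{eq:layer}, it gives
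\[
\Big|\int_D\chi(\delta/r)^2\,(e_D-e_0)\Big|\le CL^{d-1}\,r^{-1}\ln r\,.
\]
Sum over $r=2^jl$ and use \eqref{eq:dyadic}.
\end{proof}

\section{The half-space}\label{sec:half}

Let $e_+$ be the energy density of $\R^d_+=\{x_d>0\}$. By invariance under translations in $x'$, we can write
\[
e_+(x)=e_0-K(x_d)\qquad\text{for }x_d>0,
\]
and $|K|\le C$ by Lemma \ref{lem:density}. Lemma \ref{lem:K} in the appendix shows that $K$ is integrable for each fixed $\mu>0$, with
\begin{equation}\label{eq:kappa}
\kappa:=\int_0^\infty K(t)\,dt=k^{1-d}\Lambda^{(2)}_\mu\,.
\end{equation}
A rate of convergence, uniform in $\mu$, follows from the argument just used in the bulk.

\begin{prop}[\textbf{Error in the half-space}]\label{prop:half}
We have $|\kappa|\le C$ and, for all $l\geq2$,
\[
\Big|\kappa-\int_0^\infty g(t/l)^2K(t)\,dt\Big|\le C\,l^{-1}\ln l\,.
\]
\end{prop}

\begin{proof}
For $r\ge2$, apply Proposition \ref{prop:loc} with $\phi(x)=g(|x'|/r)\,\chi(x_d/r)$ to the sets $\R^d_+$ and $\R^d$, in both orders. Here $|S|\le Cr^d$, and the integration in $x'$ produces a constant multiple of $r^{d-1}$. Thus
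\begin{equation}\label{eq:shell}
\Big|\int_0^\infty\chi(t/r)^2K(t)\,dt\Big|\le C\,r^{-1}\ln r\,.
\end{equation}
Sum over $r=2^jl$, using \eqref{eq:dyadic} and dominated convergence. The case $l=2$ gives $|\kappa|\le C$.
\end{proof}

\section{Analysis near the boundary}\label{sec:bdry}

For a boundary point $y$, \emph{coordinates at $y$} are Cartesian coordinates $(x',x_d)$ with origin $y$ and with the inner unit normal $n(y)$ as last basis vector. Since $\partial\Omega$ is compact and $C^1$, there are $r_0>0$ and a non-decreasing function $w:[0,r_0]\to[0,1]$ with $w(0^+)=0$ such that, in coordinates at any $y\in\partial\Omega$, the set $\Omega$ is given in $\{|x|<r_0\}$ by $x_d>\Gamma(x')$, where $\Gamma\in C^1$, $\Gamma(0)=0$ and $|\nabla\Gamma(x')|\le w(|x'|)$. If $\partial\Omega\in C^{1,\gamma}$, we may take $w(t)=Ct^\gamma$.

In this section we fix $l$ with $2\le l\le r_0L/10$ and put $\eta=w(10l/L)$. After scaling, in coordinates at any $y\in\partial D$ and within the ball $\{|x|<10l\}$,
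\begin{equation}\label{eq:graph}
D=\{x_d>\Gamma(x')\}\,,\qquad\Gamma(0)=0\,,\qquad|\nabla\Gamma|\le\eta\le1\,.
\end{equation}

\begin{prop}[\textbf{Error near the boundary}]\label{prop:bdry}
We have
\[
\Big|\int_Dg(\delta/l)^2\,(e_D-e_0)+\kappa\,|\partial D|\Big|\le CL^{d-1}\big(l^{-1}\ln l+l\eta\big)\,.
\]
\end{prop}

For $y\in\partial D$ define, in coordinates at $y$,
\[
\phi_y(x)=g(|x'|/l)\,g(x_d/l)\,.
\]
This function is supported in $\{|x-y|<3l\}$. Let $c_l=\int_{\R^{d-1}}g(|x'|/l)^2dx'=c_1l^{d-1}$, and let $\sigma$ denote surface measure.

\begin{lem}\label{lem:average}
For $x\in D$, the difference
\[
\frac1{c_l}\int_{\partial D}\phi_y(x)^2\,d\sigma(y)-g(\delta(x)/l)^2
\]
is $O(\eta)$, and it vanishes if $\delta(x)>3l$.
\end{lem}

\begin{proof}
If $\delta(x)>3l$, both terms are zero. Otherwise, use coordinates at a boundary point nearest to $x$, so that $x=(0,\delta(x))$. Only points $y=(y',\Gamma(y'))$ with $|y'|<6l$ contribute. For these, \eqref{eq:graph} gives
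\[
\Gamma(y')=O(l\eta)\,,\qquad n(y)=(0,1)+O(\eta)\,,\qquad d\sigma(y)=(1+O(\eta))\,dy'\,.
\]
Hence the component of $x-y$ along $n(y)$ is $\delta(x)+O(l\eta)$, and the orthogonal component has length $|y'|+O(l\eta)$. As $g$ is Lipschitz,
\[
\phi_y(x)^2=g(|y'|/l)^2\,g(\delta(x)/l)^2+O(\eta)\,.
\]
Integrate over $|y'|<6l$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bdry}]
Fix $y\in\partial D$ and use coordinates at $y$. Put $s=3l\eta$ and $U_\pm=\{x_d>\pm s\}$. By \eqref{eq:graph}, we have $U_+\subset D\subset U_-$ on the support of $\phi_y$. Proposition \ref{prop:loc} therefore yields
\[
\int\phi_y^2\,e_{U_+}-Cl^{d-2}\ln l\ \le\ \int\phi_y^2\,e_D\ \le\ \int\phi_y^2\,e_{U_-}+Cl^{d-2}\ln l\,.
\]
The sets $U_\pm$ are translates of $\R^d_+$, and $e_+\le C$, so
\[
\int\phi_y^2\,e_{U_\pm}=\int\phi_y(x',x_d\pm s)^2\,e_+(x)\,dx=\int\phi_y^2\,e_++O(sl^{d-1})\,.
\]
The same inclusions give $\int_D\phi_y^2=\int_{\R^d_+}\phi_y^2+O(sl^{d-1})$. Consequently,
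\[
\frac1{c_l}\int_D\phi_y^2\,(e_D-e_0)=-\int_0^\infty g(t/l)^2K(t)\,dt+O\big(l^{-1}\ln l+l\eta\big)\,.
\]
By Proposition \ref{prop:half}, the integral on the right may be replaced by $\kappa$. Now integrate over $y\in\partial D$. By Lemma \ref{lem:average}, \eqref{eq:layer} and $|e_D-e_0|\le C$, the left side becomes $\int_Dg(\delta/l)^2(e_D-e_0)+O(L^{d-1}l\eta)$. Since $|\partial D|=L^{d-1}|\partial\Omega|$, the claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
The integrability of $\mathcal K_\mu$ is part of Lemma \ref{lem:K}. We have $\tr(H^\Omega_{\mu,h})_-=\int_De_D$. Moreover, by $L=k/h$ and \eqref{eq:kappa},
\[
e_0|D|=\Lambda_\mu^{(1)}|\Omega|\,h^{-d}\,,\qquad\kappa\,|\partial D|=\Lambda^{(2)}_\mu|\partial\Omega|\,h^{-d+1}\,.
\]
Thus $R_\mu(h)=\int_D(e_D-e_0)+\kappa|\partial D|$. Adding Propositions \ref{prop:bulk} and \ref{prop:bdry}, we obtain
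\begin{equation}\label{eq:final}
L^{1-d}\,|R_\mu(h)|\le C\big(l^{-1}\ln l+l\,w(10l/L)\big)\qquad\text{for }2\le l\le r_0L/10.
\end{equation}

Since $L\geq1/h$, for fixed $l$ the second term tends to zero as $h\to0^+$, uniformly in $\mu$. Letting $l\to\infty$ afterwards and using $k^2\le2(1+\mu)$ proves \eqref{eq:C1}.

If $w(t)=Ct^\gamma$, choose $l=L^{\gamma/(\gamma+2)}$. This is admissible for $L\geq L_0$, where $L_0$ depends only on $\Omega$ and $\gamma$. Then $l\,(l/L)^\gamma=l^{-1}$, and \eqref{eq:final} gives
\[
|R_\mu(h)|\le C_\varepsilon(\Omega)\,L^{d-1-\varepsilon}\qquad\text{for }0<\varepsilon<\gamma/(\gamma+2).
\]
For $L<L_0$ the same bound holds, because $|R_\mu(h)|\le C(L^d+L^{d-1})$ by Lemma \ref{lem:density} and $|\kappa|\le C$. Inserting $L=\sqrt{1+2\mu}/h$ gives \eqref{eq:C1gamma}.
\end{proof}

\section*{Conclusions}

The argument also gives the massless expansion, and with it the expansion at fixed mass in \cite{Gottwald}.

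\begin{rem}[The massless case]\label{rem:zero}
Positivity of $\mu$ was used only for the integrability of $K$. For $\mu=0$, estimate \eqref{eq:shell} still shows that $\int_0^\infty g(2^{-j}t)^2K(t)\,dt$ converges as $j\to\infty$. Define $\kappa=\Lambda_0^{(2)}$ to be the limit. Then Proposition \ref{prop:half} holds whenever $l$ is a power of $2$, which is enough for Sections \ref{sec:bdry} and \ref{sec:proof}. Hence \eqref{eq:C1} and \eqref{eq:C1gamma} extend to $\mu=0$. This is the expansion of \cite{FG16} for $\sqrt{-\Delta}$.
\end{rem}

\begin{rem}[Fixed mass]
Fix $m>0$, and let $\lambda_n$ be the Dirichlet eigenvalues of $\sqrt{-\Delta+m^2}-m$ in $\Omega$. Let $\lambda_n^0$ and $u_n$ be the eigenvalues and orthonormal eigenfunctions for $m=0$. By Lemma \ref{lem:density}, the number $N$ of eigenvalues $\lambda_n^0<\lambda+m$ is $O(\lambda^d)$ as $\lambda\to\infty$. Since $0\le\sqrt{|\xi|^2+m^2}-|\xi|\le m^2/|\xi|$, the variational principle gives
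\[
0\le\sum_n(\lambda^0_n-m-\lambda)_--\sum_n(\lambda_n-\lambda)_-\le m^2\sum_{n\le N}\int\frac{|\hat u_n(\xi)|^2}{|\xi|}\,d\xi\le Cm^2\Big(\lambda^{d-1}+\frac N\lambda\Big).
\]
In the last step we split the integral at $|\xi|=\lambda$ and used Bessel's inequality $\sum_n|\hat u_n|^2\le(2\pi)^{-d}|\Omega|$. Remark \ref{rem:zero} with $h=(\lambda+m)^{-1}$ now yields
\[
\sum_n(\lambda_n-\lambda)_-=\Lambda_0^{(1)}|\Omega|\,\lambda^{d+1}-\Big(\Lambda^{(2)}_0|\partial\Omega|-(d+1)\Lambda^{(1)}_0\,m\,|\Omega|\Big)\lambda^d+o(\lambda^d)\,.
\]
If $\partial\Omega\in C^{1,\gamma}$, the remainder is $O(\lambda^{d-\varepsilon})$ for every $\varepsilon<\gamma/(\gamma+2)$.
\end{rem}

\appendix

\section{Model operators on the half-line}\label{app}

Here we prove \eqref{eq:kappa}. The parameter $\mu>0$ is fixed, and no uniformity in $\mu$ is required.

\begin{lem}[Results from \cite{Kw,KMR}]\label{lem:Kw}
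Let $\omega\geq0$ and $M=\sqrt{1+\omega^2}$. The kernel $\sqrt{2/\pi}\,F_{\omega,\lambda}(t)$ defines a unitary operator in $L^2(0,\infty)$ which turns $(\sqrt{-d^2/dt^2+M^2})_D$ into multiplication by $\sqrt{\lambda^2+M^2}$. Moreover,
\[
F_{\omega,\lambda}(t)=\sin\big(\lambda t+\vartheta(\lambda/M)\big)-G_{\omega,\lambda}(t)\,,\qquad0\le G_{\omega,\lambda}(t)\le e^{-Mt}\,,
\]
where
\begin{equation}\label{eq:theta}
\vartheta(\lambda)=\frac1\pi\int_0^\infty\frac\lambda{s^2-\lambda^2}\,\ln\bigg(\frac12+\frac12\sqrt{\frac{1+s^2}{1+\lambda^2}}\,\bigg)\,ds\,.
\end{equation}
\end{lem}

\begin{proof}
Apply \cite[Theorems 1.1 and 1.3]{Kw} to the complete Bernstein function $\psi(s)=\sqrt{s+M^2}-M$; the proof of the second of these theorems is completed in \cite{KMR}. This gives everything except the bound on $G_{\omega,\lambda}$. By \cite[Theorem 1.1]{Kw}, $G_{\omega,\lambda}$ is the Laplace transform of a positive measure whose density at $s>0$ contains the factor $\operatorname{Im}\,(\psi(\lambda^2)-\psi(-s^2+i0))^{-1}$. This factor vanishes for $s<M$. The total mass of the measure is at most $1$, since $G_{\omega,\lambda}\le\sin\vartheta(\lambda/M)$ by \cite[Lemma 4.21]{Kw}.
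\end{proof}

\begin{lem}\label{lem:K}
We have $K(t)=k^{-d}\mathcal K_\mu(t/k)$ for almost every $t>0$, and $\mathcal K_\mu\in L^1(0,\infty)$.
\end{lem}

\begin{proof}
Let $H^+=H^{\R^d_+}_{\mu,1}$. Translation, truncation and mollification show that $H_0^{1/2}(\R^d_+)$ consists of all functions in $H^{1/2}(\R^d)$ that vanish for $x_d<0$, and likewise on the half-line. So the Fourier transform in $x'$ decomposes $H^+$ into the direct integral of the half-line operators $(\sqrt{-d^2/dt^2+|\xi'|^2+\mu^2})_D-\mu-1$. Dilate each of them by $|\xi'|$ and apply Lemma \ref{lem:Kw} with $\omega=\mu/|\xi'|$. It follows that the kernel
\[
v(\xi,x)=(2\pi)^{-(d-1)/2}\,e^{-i\xi'\cdot x'}\sqrt{2/\pi}\;F_{\mu/|\xi'|,\,\xi_d/|\xi'|}(|\xi'|x_d)\,,\qquad\xi,x\in\R^d_+,
\]
defines a unitary operator which turns $H^+$ into multiplication by $a(\xi)$. For bounded $\phi$ with compact support, $\tr\,\phi(H^+)_-\phi$ is then the squared $L^2$ norm of the kernel $a(\xi)_-^{1/2}v(\xi,x)\phi(x)$. Hence $(H^+)_-$ has the density
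\[
\int_{\R^d_+}a(\xi)_-\,|v(\xi,x)|^2\,d\xi=\Lambda^{(1)}_\mu-\mathcal K_\mu(x_d)\,.
\]
A dilation by $k$ gives the first claim.

For the second claim, write $p=\sqrt{1+s^2}$ and $b=\sqrt{1+\lambda^2}$ in \eqref{eq:theta}. Then $s^2-\lambda^2=p^2-b^2$, and the logarithm equals $(p-b)\int_0^1(\tau p+(2-\tau)b)^{-1}d\tau$. Therefore
\[
\vartheta(\lambda)=\frac\lambda\pi\,I\big(\sqrt{1+\lambda^2}\,\big)\,,\qquad I(b)=\int_0^\infty\!\!\int_0^1\frac{d\tau\,ds}{(p+b)\,(\tau p+(2-\tau)b)}\,.
\]
For $b\geq1$ we have $|I'(b)|\le2I(b)\le2I(1)<\infty$. Thus $\vartheta$ extends to an odd, locally Lipschitz function on $\R$.

Put $M_{\xi'}=\sqrt{|\xi'|^2+\mu^2}\geq\mu$. By Lemma \ref{lem:Kw},
\[
\Big|1-2F_{\mu/|\xi'|,\,|\xi_d|/|\xi'|}(|\xi'|t)^2-\cos\big(2\xi_dt+2\vartheta(\xi_d/M_{\xi'})\big)\Big|\le6e^{-\mu t}\,.
\]
So, up to an integrable error of size at most $6\Lambda_\mu^{(1)}e^{-\mu t}$, the function $\mathcal K_\mu(t)$ is the real part of $\int_\R e^{2i\xi_dt}\beta(\xi_d)\,d\xi_d$, where
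\[
\beta(\xi_d)=\frac1{(2\pi)^d}\int_{\R^{d-1}}a(\xi)_-\,e^{2i\vartheta(\xi_d/M_{\xi'})}\,d\xi'\,.
\]
The function $a_-$ is Lipschitz with compact support, and $M_{\xi'}\geq\mu>0$, so $\beta$ is Lipschitz with compact support as well. In particular $\beta\in H^1(\R)$, and its Fourier transform is integrable.
\end{proof}

\end{document}
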